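\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{exmp}{Example}
\newtheorem{remark}{Remark}
\newcommand{\key}{\mathcal{K}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title{Fundamental Limits of Key Storage in Broadcast Encryption and Conference Key Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keys placed in users' memories ahead of time allow a server to address a chosen group of users over a public link with information-theoretic secrecy. Shorter transmissions call for larger keys. Schemes that trade one resource for the other have been known since the 1990s, but matching converses have been available only at the two ends of the trade-off or for restricted schemes. In this work, we determine the order of growth of the optimal key memory at every rate. Suppose that any $p$ users may be addressed, that any $w$ other users may collude, and that the transmission is $R$ times as long as the message. For fixed $p$ and $1\le R\le p$, we show that the smallest memory per message bit is $\Theta(w^{\lceil p/R\rceil-1})$. The converse holds for arbitrary key distributions, nonlinear encoders and messages of any length. For interactive conference key distribution with $R$ public bits per key bit, the answer is $\Theta(w^{\lceil (p-1)/(R+1)\rceil})$. In both problems, assigning one-time pads to small subsets of users is order-optimal. The bounds are explicit, and for broadcast encryption they also give the logarithm of the optimal memory up to a constant factor when $p$ grows with $w$, provided that $R\le p/2$ and $w\ge p^{2+\Omega(1)}$.
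\end{abstract}

\section{Introduction}
\label{sec:intro}
In many networks, a server can load secret keys into the users' memories long before it knows whom it will need to address. Such a system works in two phases. Keys are stored in the \textit{placement phase}. In the \textit{delivery phase}, a group of $p$ \textit{privileged} users is named and the server sends one public transmission. Every privileged user must recover the message, while any coalition of $w$ other users must learn nothing about it. This is the one-time \textit{broadcast encryption} problem of Fiat and Naor \cite{FN}. Its two costs, both normalized by the message length, are the memory $M$ of a user and the rate $R$ of the transmission. In the companion problem of \textit{conference key distribution} \cite{BDHKVY,BC}, the server is absent from the second phase, and the $p$ users agree on a secret key by public discussion.

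The two ends of the memory-rate trade-off are well understood. With one private key per user, broadcast encryption has $(M,R)=(1,p)$. At $R=1$, the optimal memory is $\binom{p+w-1}{p-1}$ \cite{BCr,KYDB}. The same binomial is optimal for conference keys without discussion \cite{BDHKVY}, while with unlimited discussion the memory is linear in $w$ \cite{BC}. Blundo, Frota Mattos and Stinson \cite{BMS} connected these ends in both problems by giving a key to each subset of $q$ users. Further constructions appear in \cite{Stinson,PGM,WS}. Much less is known about converses at intermediate rates. The bounds in \cite{LS,AK,DLY} assume a particular form for the keys or the encoder, such as independent keys held by subsets of users, and the bound in \cite{GKW} is for linear schemes. Sun \cite{Sun} points out that the optimality of the known constructions is largely unknown for lack of a converse, the exception being the bound $M+R\ge3$ of \cite{BMS}. Such restrictions cannot be dismissed in advance. Without collusion, for instance, coding over very long messages gives constant memory and constant rate for every $p$ \cite{AA}. To our knowledge, no published bound for unrestricted schemes and long messages grows faster than linearly in $w$ at any rate $R>1$.

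In this paper, we approach these problems through the work of Sengupta, Tandon and Clancy \cite{STC} on coded caching \cite{MAN} with secure delivery. Their scheme pads each coded multicast with a key cached by the subset of users that it serves. Their converse places several transmissions side by side and conditions on one of them at no cost, since a secure transmission alone reveals nothing about the files. They consider an external wiretapper who holds no keys. We apply the same conditioning step to a transmission \textit{together with the keys of a coalition}. It shows that each privileged user has one message worth of information in common with the delivery, beyond what the coalition has. We then add up these $p$ contributions with a new entropy inequality, proved by placing many virtual transmissions side by side. Informally, the inequality says that a transmitted bit can serve more than $r$ users only if the memory is of order $w^r$.

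The main contribution of this paper is the resulting characterization of the optimal memory, up to a factor that does not depend on $w$, at every rate and for both problems. The achievable schemes are essentially those of \cite{BMS}, and the converses are new. They require neither linearity nor independent keys, and they allow a small error and a small leakage. For linear broadcast encryption we obtain a sharper bound, which remains tight in the exponent when $w$ is only a constant multiple of $p$.

\section{System Model}
\label{sec:model}
There are $K\ge p+w$ users, with $p\ge2$. User $k$ stores a key $Z_k$. The joint distribution of $Z=(Z_1,\ldots,Z_K)$ is arbitrary, subject to
\begin{equation}\label{eq:mem}
H(Z_k)\le MF,\qquad k\in[K]\triangleq\{1,\ldots,K\}.
\end{equation}
Here $F>0$ is the message length in bits. All keys, messages and transmissions take finitely many values, logarithms are to base $2$, and $Z_Q\triangleq(Z_k:k\in Q)$.

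The message $W$ is independent of $Z$ and has $H(W)=F$. For each set $P\subseteq[K]$ of $p$ users, a possibly random encoder maps $(W,Z)$ to a transmission $X_P$ with $H(X_P)\le RF$. Any further private state of the server is absorbed into the randomness of the encoder. The set $P$ is known to everyone. For $\epsilon\geq0$, the decoding and security constraints are
\begin{align}
H(W|X_P,Z_u)&\le\epsilon F, &&u\in P,\label{eq:dec}\\
H(W|X_P,Z_Q)&\ge(1-\epsilon)F, &&Q\subseteq[K]\setminus P,\ |Q|\le w.\label{eq:sec}
\end{align}

\begin{defn}\label{def:be}
The pair $(M,R)$ is \textit{achievable} if, for every $\epsilon>0$, some scheme with some message length $F$ satisfies the constraints above. The optimal memory is
\begin{equation}
M^*(R)\triangleq\inf\{M:(M,R)\text{ is achievable}\}.
\end{equation}
A scheme is \textit{linear} if, for every $P$, the variables $Z_1,\ldots,Z_K,W,X_P$ are linear functions of a uniform vector over a fixed finite field. The infimum over linear schemes is denoted by $M^*_{\mathrm{lin}}(R)$.
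\end{defn}

Definition \ref{def:be} covers perfect schemes of any message length. By Fano's inequality, it also covers sequences of schemes with growing $F$, vanishing error probability and leakage $o(F)$. Secrecy is required for a single transmission only, which makes a converse stronger.

\section{Broadcast Encryption}
\label{sec:be}
We begin with the memory achieved by subset keys.

\begin{thm}[cf.\ \cite{BMS}]\label{th:ach}
For every $q\in\{1,\ldots,p\}$, there is a linear scheme with $\epsilon=0$, rate $R=p/q$ and memory
\begin{equation}\label{eq:Mq}
M_q\triangleq\binom{p+w-1}{q-1}\Big/\binom{p-1}{q-1}.
\end{equation}
\end{thm}
\noindent A short proof is included in Appendix \ref{app:ach}. Each transmitted symbol serves $q$ users, which divides the rate of unicast delivery by $q$. The price is a memory of order $w^{q-1}$. The next theorem shows that every scheme pays this price.

\begin{thm}\label{th:conv}
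Let $L=\lfloor w/p\rfloor\ge1$, and let $r\ge1$ be an integer such that $\delta\triangleq1-rR/p>0$. Then
\begin{align}
M^*(R)&\ge\frac{\delta}{2}\left(\frac{\delta L}{2p}\right)^{r},\label{eq:conv}\\
M^*_{\mathrm{lin}}(R)&\ge\delta L^{r}.\label{eq:convlin}
\end{align}
\end{thm}
\noindent The proof is given in Appendix \ref{app:conv}. Comparing the two theorems gives our main result.

\begin{thm}\label{th:gap}
The following statements hold for all $K\ge p+w$.
\begin{enumerate}
\item For fixed $p$ and $R\in[1,p]$, as $w\to\infty$,
\begin{equation}\label{eq:main}
M^*(R)=\Theta\big(w^{\lceil p/R\rceil-1}\big).
\end{equation}
\item For fixed $\gamma>0$, uniformly over $p$ and $R$ with $1\le R\le p/2$ and $p^{2+\gamma}\le w$, as $w\to\infty$,
\begin{equation}
\log M^*(R)=\Theta\Big(\frac{p}{R}\log w\Big).
\end{equation}
\item For $w\ge2p$ and $R\in[1,p]$, with $r=\lceil p/R\rceil-1$, $\delta=1-rR/p$ and $L=\lfloor w/p\rfloor$,
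\begin{equation}
\delta L^r\le M^*_{\mathrm{lin}}(R)\le(10L)^r .
\end{equation}
\end{enumerate}
\end{thm}
\noindent The proof is given in Appendix \ref{app:gap}. The exponent in (\ref{eq:main}) is always an integer. It drops by one at each of the rates $p/q$ and is constant between them. Hence any fixed improvement on the rate $p/q$, however small, multiplies the order of the memory by at least $w$.

Theorem \ref{th:conv} also applies when the privileged set may have any size.

\begin{corr}\label{cor:any}
Suppose that a scheme for $K\ge9$ users can address every subset and is secure against all the remaining users. Then, for every message length,
\begin{equation}
R\ge\frac{\lfloor\sqrt K/3\rfloor}{2(\log M+3)},\qquad\text{and}\qquad R\ge\frac{\lfloor K/3\rfloor}{2(\log M+2)}\ \text{ if the scheme is linear.}
\end{equation}
\end{corr}
\noindent The proof is also in Appendix \ref{app:gap}. The second bound is tight up to a constant factor. Indeed, for integer $R$, one may split the users into $R$ groups and give a key to every subset of each group, so that $M\le2^{\lceil K/R\rceil-1}$.

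\subsection{Intuition behind Theorem \ref{th:ach} (Achievability)}
\begin{exmp}
Let $p=3$, $q=2$ and $K=w+3$. Every pair $\{i,j\}$ of users shares an independent key $\key_{ij}$ of $F/2$ bits, so $M=(w+2)/2$. To deliver $W=(A,B)$ to $P=\{1,2,3\}$, the server sends
\begin{equation*}
X_P=\{A\oplus\key_{12},\ B\oplus\key_{13},\ A\oplus B\oplus\key_{23}\}.
\end{equation*}
Each privileged user removes two of the three pads and solves for $(A,B)$. No other user holds any of these keys. Thus $R=3/2$ is achievable with memory linear in $w$. By Theorem \ref{th:gap}, the optimal memory for $p=3$ is $\Theta(w^2)$ for $1\le R<3/2$ and $\Theta(w)$ for $3/2\le R<3$, and it equals $1$ at $R=3$. \hfill$\Diamond$
\end{exmp}

\subsection{Intuition behind Theorem \ref{th:conv} (Converse)}
\label{ssec:intuition}
Regard $Y_P\triangleq(X_P,W)$ as an observation of the keys. Since $W$ is independent of $Z$, this observation carries little information:
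\begin{equation}\label{eq:mass}
I(Y_P;Z)=I(X_P;Z|W)\le RF.
\end{equation}
Now take $u\in P$ and a coalition $Q$ as in (\ref{eq:sec}). Following the converse of \cite{STC}, we condition on what is known to be useless, which here is the pair $(X_P,Z_Q)$:
\begin{align}
I(Y_P;Z_u|Z_Q)&\ge I(W;Z_u|X_P,Z_Q)\nonumber\\
&=H(W|X_P,Z_Q)-H(W|X_P,Z_Q,Z_u)\ge(1-2\epsilon)F.\label{eq:signal}
\end{align}
In particular, $M\ge1$. By (\ref{eq:mass}) and (\ref{eq:signal}), the $p$ privileged users together draw about $pF$ bits from an observation that holds only $RF$ bits. A bit must therefore serve $p/R$ users on average. It remains to show that this is expensive. The following picture is only a guide, and the proof in Appendix \ref{app:conv} does not rely on it.

Suppose that the keys were independent pads held by subsets of users. A pad with $q$ holders comes from a pool of about $w^q$ pads. Imagine $r$ observers, where observer $s$ can afford to collect somewhat fewer than $w^s$ pads. We reveal the members of $P$ one at a time. Whenever a holder of a pad is revealed, the pool of candidates shrinks by a factor of about $w$, and one more observer can afford the whole pool. If the entire system contains far fewer than $w^{r+1}$ pads, this accounts for every holder. Each observer learns a pad only once, so a pad has at most $r$ holders, and $p\le rR$.

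A general scheme has no pads to collect. Our observers instead collect \textit{virtual deliveries} $Y_{P'}$, for random sets $P'$ that agree with what has been revealed so far. We measure their remaining uncertainty about $Y_P$, and show that each revealed user lowers the total by almost the left side of (\ref{eq:signal}).

\begin{remark}[\textit{Origin of the tools}]
The virtual deliveries are conditionally independent copies given the keys, a device familiar from \cite{ZY}. They exist only in the proof, so the scheme need not be secure under repeated use. Conditioning on a suitably chosen number of samples is the idea behind correlation rounding \cite{RT}. Arguments in which a potential falls once per index appear in the lower bounds for random access codes \cite{Nayak} and for sub-packetization \cite{AG}. The step that we believe to be new is the telescoping across observers with different budgets. \hfill$\Diamond$
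\end{remark}

\section{Conference Key Distribution}
\label{sec:conf}
We now remove the server from the delivery phase. The keys again satisfy (\ref{eq:mem}). Each user $k$ also has private randomness $T_k$, which is not counted as memory. The $T_k$ are independent of each other and of $Z$. The members of $P$ speak in a fixed order, for any finite number of rounds. Each public message is a function of the earlier messages and of the speaker's $(Z_k,T_k)$. The transcript $\Pi_P$ satisfies $H(\Pi_P)\le RF$. The conference key $S_P$ satisfies $H(S_P)\le F$ and
\begin{align}
H(S_P|\Pi_P,Z_u,T_u)&\le\epsilon F,&&u\in P,\label{eq:cdec}\\
H(S_P|\Pi_P,Z_Q)&\ge(1-\epsilon)F,&&Q\subseteq[K]\setminus P,\ |Q|\le w.\label{eq:csec}
\end{align}
The optimal memory $M^*_c(R)$ is defined as in Definition \ref{def:be}.

\begin{thm}[cf.\ \cite{BC,BMS}]\label{th:cach}
For every $q\in\{2,\ldots,p\}$,
\begin{equation}
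M^*_c\Big(\frac{p-q}{q-1}\Big)\le\frac qp\binom{p+w-1}{q-1}\Big/\binom{p-2}{q-2}.
\end{equation}
\end{thm}
\noindent The proof is in Appendix \ref{app:cach}. The case $q=2$ has the memory $2+2(w-1)/p$ of \cite{BC}, and the case $q=p$ needs no discussion.

\begin{thm}\label{th:cconv}
Let $r\ge1$ be an integer such that $\delta\triangleq\big(p-1-(r-1)(R+1)\big)/p>0$. Let $h=\lfloor3R/(\delta p)\rfloor+1$, and suppose that $L=\lfloor w/(hp)\rfloor\ge1$. Then
\begin{equation}
M^*_c(R)\ge\frac\delta3\left(\frac{\delta L}{3r(R+1)}\right)^r .
\end{equation}
\end{thm}
\noindent The proof is in Appendix \ref{app:cconv}. It uses the same entropy inequality as Theorem \ref{th:conv}. The additional fact is that every public message must originate from the key of its speaker.

\begin{corr}\label{cor:conf}
For fixed $p$ and $R\ge0$, and for all $K\ge p+w$, as $w\to\infty$,
\begin{equation}
M^*_c(R)=\Theta\big(w^{\lceil(p-1)/(R+1)\rceil}\big).
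\end{equation}
\end{corr}
\noindent To see this, let $r=\lceil(p-1)/(R+1)\rceil$, so that $1\le r\le p-1$. Then $(r-1)(R+1)<p-1$, and Theorem \ref{th:cconv} gives $\Omega(w^r)$. Theorem \ref{th:cach} with $q=r+1$ has rate $(p-1)/r-1\le R$ and memory $O(w^r)$.

\section{Discussion and Open Problems}
The results above fix the order of the memory but leave the following questions open.

\noindent$\bullet$ \textit{Leading Constants:} We do not determine the constants in (\ref{eq:main}) and Corollary \ref{cor:conf}. In particular, we do not know whether memory sharing among the schemes of Theorem \ref{th:ach} is exactly optimal.

\noindent$\bullet$ \textit{Large Privileged Sets:} The general bound (\ref{eq:conv}) is useful only when $w$ exceeds a multiple of $p^2$. It loses a factor of order $p$ in the base because an observer pays for a whole virtual delivery in order to learn the part that concerns one user. For linear schemes this part can be isolated as an intersection of subspaces, and the loss disappears. The same loss causes the gap between the two bounds in Corollary \ref{cor:any}.

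\noindent$\bullet$ \textit{Caching with Compromised Users:} Our model has a single message. It would be interesting to combine it with the model of \cite{STC}, in which data and keys share one cache and the users request different files.

\section{Conclusion}
We have determined how the key memory of one-time broadcast encryption and of interactive conference key distribution grows with the coalition size, at every communication rate. For a fixed number of privileged users, one-time pads assigned to subsets of users are within a constant factor of optimal. Correlated keys, nonlinear coding and long messages do not change the order of growth.

\appendices
\section{Proof of Theorem \ref{th:ach}}\label{app:ach}
The construction follows \cite{BMS}, with alternating forms in place of the symmetric polynomials of \cite{BDHKVY}. Let $n=p+w$, and let $\FF$ be a finite field with at least $\max\{K,2^p\}$ elements. Choose Vandermonde vectors $e_1,\ldots,e_K\in\FF^n$, so that any $n$ of them form a basis.

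\noindent\textbf{\underline{Placement Phase:}} Draw a uniformly random alternating $q$-linear form $\omega$ on $\FF^n$. User $k$ stores $Z_k=\omega(e_k,\cdot,\ldots,\cdot)$. This is an alternating $(q-1)$-form on $\FF^n/\langle e_k\rangle$, so it occupies $\binom{n-1}{q-1}$ symbols. For $A=\{k_1<\cdots<k_q\}$, let
\begin{equation*}
\key_A=\omega(e_{k_1},\ldots,e_{k_q}).
\end{equation*}
Every member of $A$ can compute $\key_A$.

Fix $P$ and a coalition $Q$, which we may enlarge to size $w$. The symbols $\key_A$ with $A\subseteq P\cup Q$ are the coordinates of $\omega$ in a basis. They are therefore independent and uniform. Moreover, $Z_Q$ is determined by those for which $A$ meets $Q$. Hence the keys $(\key_A:A\subseteq P)$ are uniform and independent of $Z_Q$.

\noindent\textbf{\underline{Delivery Phase:}} The message consists of $\binom{p-1}{q-1}$ uniform symbols. The server encodes it with a Reed--Solomon code of length $\binom pq$ into symbols $c_A$, indexed by the $q$-subsets of $P$. It sends $c_A+\key_A$ for every such $A$. A user in $P$ recovers $\binom{p-1}{q-1}$ code symbols, and hence the message. Given $(W,Z_Q)$, the transmission is uniform, so (\ref{eq:sec}) holds with $\epsilon=0$. The rate is $\binom pq/\binom{p-1}{q-1}=p/q$ and the memory is (\ref{eq:Mq}). \qed

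\section{Proof of Theorem \ref{th:conv}}\label{app:conv}
We first prove an entropy inequality that does not refer to decoding or secrecy. Let $H(Z_k)\le H_0$ for all $k$. For each $p$-set $P$, let $Y_P$ be the output of an arbitrary channel with input $Z$. Fix integers $w_0\ge0$ and $L\ge1$ with $w_0+pL+p\le K$.

Draw the following distinct users uniformly at random: a set $Q_0$ of $w_0$ users and, for each \textit{round} $a\in[p]$, users $v_{a,1},\ldots,v_{a,L}$ and $u_a$. Independently, draw $J_1,\ldots,J_p$ independent and uniform on $\{0,\ldots,L-1\}$. Define
\begin{gather*}
P=\{u_1,\ldots,u_p\},\qquad Y=Y_P,\qquad G_a=\{v_{a,1},\ldots,v_{a,L}\},\\
Q_a=Q_{a-1}\cup G_a,\qquad D_a=Q_{a-1}\cup\{v_{a,1},\ldots,v_{a,J_a}\}.
\end{gather*}
Thus $Q_{a-1}\subseteq D_a\subseteq Q_a$, and all these sets are disjoint from $P$. We call these random choices \textit{labels}, together with the random sets and arrival times introduced below. The labels are independent of $Z$. \textit{Every information quantity involving them is conditioned on all labels}, so it is an average over the labels.

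\begin{lem}\label{lem:main}
Let $B=I(Y;Z|Z_{Q_0})$. For every integer $r\ge1$ and every $\eta>0$,
\begin{equation}\label{eq:lem}
\sum_{a=1}^pI(Y;Z_{u_a}|Z_{D_a})\le rB+pr\eta+pH_0\left(\frac{B}{\eta L}\right)^r .
\end{equation}
If, for each $p$-set $P$, the variables $Z_1,\ldots,Z_K,Y_P$ are linear functions of a uniform vector over a fixed finite field, then
\begin{equation}\label{eq:lemlin}
\sum_{a=1}^pI(Y;Z_{u_a}|Z_{D_a})\le rB+pH_0L^{-r}.
\end{equation}
\end{lem}

\subsection{Proof of (\ref{eq:lem})}
\noindent\textbf{\underline{Step 1: Virtual deliveries.}}
Let $\mathcal H_a$ consist of $Q_0$ and the choices made in rounds $1,\ldots,a$. A \textit{sample of round $a$} is generated as follows. Draw a set $P'$ from the conditional distribution of $P$ given $\mathcal H_a$, independently of everything else given $\mathcal H_a$. Then pass $Z$ through a fresh copy of the channel of $P'$. Given $Z$ and the labels, $Y$ and all the samples are independent. Let the samples of round $a$ arrive as an independent Poisson process of rate one, and let $C_a(t)$ denote those that have arrived by time $t$.

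We use three facts. First, let $E$ and $E'$ be collections of keys and samples. Since $H(Y|Z,E)=H(Y|Z)$, we have $I(Y;Z|E)=H(Y|E)-H(Y|Z)$, and so
\begin{equation}\label{eq:mono}
I(Y;Z|E,E')\le I(Y;Z|E).
\end{equation}

Second, let $A$ and $E$ be collections of keys, with indices determined by $\mathcal H_a$, and of samples from rounds before $a$. Then
\begin{equation}\label{eq:int}
I(C_a(t);A|E)=\int_0^tI(Y;A|C_a(\tau),E)\,d\tau.
\end{equation}
To verify this, let $g_k$ be the mutual information between $A$ and the first $k$ samples of round $a$, given $E$. Jointly with $\mathcal H_a$, $Z$, the earlier rounds' samples and these $k$ samples, the pair $(P,Y)$ has the same distribution as the next sample. By the chain rule, $g_{k+1}-g_k$ is therefore the mutual information between $Y$ and $A$, given $E$ and the first $k$ samples. The left side of (\ref{eq:int}) is $\sum_ke^{-t}t^kg_k/k!$. It vanishes at $t=0$, and its derivative is $\sum_ke^{-t}t^k(g_{k+1}-g_k)/k!$, which is the integrand.

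Third, suppose that $V$ is a function of $V'$. For any $A$, $U$ and $E$,
\begin{align}
I(A;U|V,E)-I(A;U|V',E)&\le I(A,V';U|V,E)-I(A;U|V',E)\nonumber\\
&=I(V';U|V,E)\le I(V';U|E).\label{eq:diff}
\end{align}

\noindent\textbf{\underline{Step 2: Observers.}}
For $s\in[r]$, let $V_s^0$ be empty, and let
\begin{equation*}
V_s^a=\big(V_s^{a-1},\,C_a(t_s^a)\big).
\end{equation*}
The numbers $0\le t_1^a\le\cdots\le t_r^a$ are deterministic and are chosen in Step 3. Also let $V_{r+1}^a=(V_r^a,Z)$. Then $V_s^a$ is a function of $V_{s+1}^a$ for every $s\in[r]$. Define
\begin{align}
\Phi_a&=\sum_{s=1}^rI(Y;Z|V_s^a,Z_{Q_a}),\\
x_s^a&=I(V_s^{a-1};Z_{u_a}|Z_{D_a}),\qquad s\in[r+1].
\end{align}
We have $\Phi_0=rB$, $\Phi_p\ge0$, and
\begin{equation}\label{eq:xorder}
0\le x_1^a\le\cdots\le x_{r+1}^a\le H_0 .
\end{equation}

\noindent\textbf{\underline{Step 3: Each round lowers the potential.}}
Fix a round $a$, and suppose that the times of the earlier rounds have been chosen. Abbreviate $V_s=V_s^{a-1}$, $x_s=x_s^a$, $C=C_a$, $U=Z_{u_a}$ and $E=Z_{D_a}$. For $s\in[r+1]$ and $t\geq 0$, let
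\begin{equation*}
\rho_s(t)=I(Y;Z|V_s,C(t),E),\qquad\sigma_s(t)=I(Y;U|V_s,C(t),E).
\end{equation*}
Note that $\sigma_{r+1}=0$. By (\ref{eq:mono}), both $\rho_s(t)$ and $\rho_s(t)-\sigma_s(t)=I(Y;Z|V_s,C(t),E,U)$ are nonincreasing in $t$. Hence
\begin{equation}\label{eq:rs}
\rho_s(0)-\rho_s(t')\ge\rho_s(t)-\rho_s(t')\ge\sigma_s(t)-\sigma_s(t'),\qquad0\le t\le t'.
\end{equation}
By (\ref{eq:int}) and (\ref{eq:diff}), for every $m\ge0$ and $s\in[r]$,
\begin{equation}\label{eq:avg}
\int_0^m\big(\sigma_s(t)-\sigma_{s+1}(t)\big)dt=I(C(m);U|V_s,E)-I(C(m);U|V_{s+1},E)\le x_{s+1}.
\end{equation}
Set $m_s=x_{s+1}/\eta$. We claim that
\begin{equation*}
\int_0^1\big(\sigma_s(\theta m_s)-\sigma_{s+1}(\theta m_s)\big)d\theta\le\eta,\qquad s\in[r].
\end{equation*}
If $x_{s+1}>0$, this is (\ref{eq:avg}) with $m=m_s$. If $x_{s+1}=0$, the integrand is $\sigma_s(0)-\sigma_{s+1}(0)$, which is at most $0$ by (\ref{eq:diff}) with $A=Y$. Summing over $s$, we find a single $\theta\in[0,1]$ for which the times $t_s=t_s^a\triangleq\theta m_s$ satisfy
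\begin{equation}\label{eq:choice}
\sum_{s=1}^r\big(\sigma_s(t_s)-\sigma_{s+1}(t_s)\big)\le r\eta .
\end{equation}
These times are nondecreasing in $s$ by (\ref{eq:xorder}), as required in Step 2. Put $t_0=0$. Since $Q_{a-1}\subseteq D_a\subseteq Q_a$, (\ref{eq:mono}) gives $\Phi_{a-1}\ge\sum_{s=1}^r\rho_s(0)$ and $\Phi_a\le\sum_{s=1}^r\rho_s(t_s)$. Therefore,
\begin{align}
\Phi_{a-1}-\Phi_a&\overset{(\ref{eq:rs})}{\ge}\sum_{s=1}^r\big(\sigma_s(t_{s-1})-\sigma_s(t_s)\big)\nonumber\\
&=\sigma_1(0)-\sum_{s=1}^r\big(\sigma_s(t_s)-\sigma_{s+1}(t_s)\big)\nonumber\\
&\overset{(\ref{eq:choice})}{\ge}\sigma_1(0)-r\eta\nonumber\\
&\ge I(Y;Z_{u_a}|Z_{D_a})-x_1^a-r\eta.\label{eq:drop}
\end{align}
The equality uses $\sigma_{r+1}=0$. The last step is (\ref{eq:diff}) with $A=Y$, $V$ empty and $V'=V_1$.

\noindent\textbf{\underline{Step 4: The first observer knows little.}}
For $s\in[r]$, let $c_s^a=I(V_s^a;Z|Z_{Q_a})$. Given $\mathcal H_{a-1}$, the labels of $V_s^{a-1}$ are independent of the choices in round $a$, and the users $v_{a,1},\ldots,v_{a,L},u_a$ are exchangeable. We may therefore replace $v_{a,j+1}$ by $u_a$ in each term of the chain rule:
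\begin{align}
I(V_s^{a-1};Z_{G_a}|Z_{Q_{a-1}})&=\sum_{j=0}^{L-1}I\big(V_s^{a-1};Z_{v_{a,j+1}}\big|Z_{Q_{a-1}},Z_{v_{a,1}},\ldots,Z_{v_{a,j}}\big)\nonumber\\
&=\sum_{j=0}^{L-1}I\big(V_s^{a-1};Z_{u_a}\big|Z_{Q_{a-1}},Z_{v_{a,1}},\ldots,Z_{v_{a,j}}\big)=Lx_s^a.\nonumber
\end{align}
It follows that
\begin{equation}\label{eq:refund}
I(V_s^{a-1};Z|Z_{Q_a})=c_s^{a-1}-Lx_s^a .
\end{equation}
By (\ref{eq:int}) and (\ref{eq:mono}), the new samples contribute
\begin{equation*}
I\big(C_a(t_s^a);Z\big|V_s^{a-1},Z_{Q_a}\big)\le t_s^aB\le Bx_{s+1}^a/\eta.
\end{equation*}
Thus $c_s^a\le c_s^{a-1}-Lx_s^a+Bx_{s+1}^a/\eta$. We sum over $a$, using $c_s^0=0$ and $c_s^p\ge0$, to obtain
\begin{equation*}
\sum_{a=1}^px_s^a\le\frac{B}{\eta L}\sum_{a=1}^px_{s+1}^a,\qquad s\in[r].
\end{equation*}
Together with (\ref{eq:xorder}), this gives $\sum_ax_1^a\le pH_0\big(B/(\eta L)\big)^r$. Summing (\ref{eq:drop}) over $a$ and using $\Phi_0-\Phi_p\le rB$ proves (\ref{eq:lem}).

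\subsection{Proof of (\ref{eq:lemlin})}
Identify each variable with the space of linear forms that it determines. Entropy is then proportional to dimension, and a tuple of variables corresponds to the sum of their spaces. We take the observers $V_s^a$ to be subspaces of $Z$ that depend only on $\mathcal H_a$, with $V_s^0=\{0\}$ for $s\in[r]$ and $V_{r+1}^a=Z$. Keep the definitions of $\Phi_a$, $x_s^a$ and $c_s^a$, and the abbreviations of Step 3. In place of samples, use
\begin{equation*}
N_s=(V_{s+1}+E)\cap(U+E),\qquad V_s^a=V_s+N_s,\qquad s\in[r].
\end{equation*}
The observers remain nested, so (\ref{eq:xorder}) holds. Moreover, $H(N_s|E)=I(V_{s+1};U|E)=x_{s+1}$.

Let $\sigma_s=I(Y;U|V_s,E)$, so that $\sigma_{r+1}=0$. Since $V_s\subseteq V_{s+1}$, the modular law gives
\begin{equation*}
(V_{s+1}+E)\cap(V_s+U+E)=V_s+N_s.
\end{equation*}
This says that $I(V_{s+1};U|V_s,N_s)=0$. Using $E\subseteq N_s\subseteq U+E$ and $V_s+N_s\subseteq V_{s+1}+E$, we get
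\begin{align*}
\sigma_s&=I(Y;N_s|V_s,E)+I(Y;U|V_s,N_s)\\
&\le I(Y;N_s|V_s,E)+I(Y,V_{s+1};U|V_s,N_s)=I(Y;N_s|V_s,E)+\sigma_{s+1}.
\end{align*}
Since $I(Y;Z|V_s,E)-I(Y;Z|V_s,N_s)=I(Y;N_s|V_s,E)$, it follows as in (\ref{eq:drop}) that
\begin{equation*}
\Phi_{a-1}-\Phi_a\ge\sum_{s=1}^r(\sigma_s-\sigma_{s+1})=\sigma_1\ge I(Y;Z_{u_a}|Z_{D_a})-x_1^a.
\end{equation*}
Identity (\ref{eq:refund}) still holds, and $H(N_s|V_s,Z_{Q_a})\le H(N_s|E)=x_{s+1}^a$. Hence $c_s^a\le c_s^{a-1}-Lx_s^a+x_{s+1}^a$. Summing over $a$ as before gives $\sum_ax_1^a\le pH_0L^{-r}$, and (\ref{eq:lemlin}) follows. This completes the proof of Lemma \ref{lem:main}.

\subsection{Completion of the proof}
Let $(M,R)$ be achievable, and take a scheme with parameter $\epsilon$. Apply Lemma \ref{lem:main} with $Y_P=(X_P,W)$, $w_0=0$, $L=\lfloor w/p\rfloor$ and $H_0=MF$, and with $\eta F$ in place of $\eta$. Each $D_a$ is disjoint from $P$ and has at most $pL\le w$ members. By (\ref{eq:signal}), the left side of (\ref{eq:lem}) is at least $p(1-2\epsilon)F$. By (\ref{eq:mass}), $B\le RF$. Dividing by $pF$ and letting $\epsilon\to0$, we obtain
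\begin{equation*}
\delta\le r\eta+M\left(\frac{R}{\eta L}\right)^r .
\end{equation*}
The choice $\eta=\delta/(2r)$ gives $M\ge\frac\delta2\big(\frac{\delta L}{2rR}\big)^r$, which implies (\ref{eq:conv}) because $rR<p$. For linear schemes, (\ref{eq:lemlin}) gives $\delta\le ML^{-r}$ in the same way, which is (\ref{eq:convlin}). \qed

\section{Proof of Theorem \ref{th:gap} and Corollary \ref{cor:any}}\label{app:gap}
Let $q=\lceil p/R\rceil$. Then $q\le p$, $p/q\le R$ and $(q-1)R<p$. By Theorem \ref{th:ach},
\begin{equation}\label{eq:up}
M^*(R)\le M^*_{\mathrm{lin}}(R)\le M_q=\prod_{i=1}^{q-1}\Big(1+\frac w{p-i}\Big)\le(1+w)^{q-1}.
\end{equation}
If $q=1$, then parts 1 and 3 follow from (\ref{eq:up}) and $M\ge1$. Assume that $q\ge2$.

\noindent\underline{\textbf{Part 1:}} Apply (\ref{eq:conv}) with $r=q-1$. The number $\delta>0$ depends only on $p$ and $R$, so $M^*(R)=\Omega(w^{q-1})$. This matches (\ref{eq:up}).

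\noindent\underline{\textbf{Part 2:}} The upper bound follows from (\ref{eq:up}) and $q-1<p/R$. For the lower bound, take $r=\lfloor p/(2R)\rfloor$. Then $r\ge\max\{1,p/(4R)\}$ and $\delta\ge1/2$, so (\ref{eq:conv}) gives
\begin{equation}\label{eq:half}
M^*(R)\ge\frac14\Big(\frac L{4p}\Big)^r .
\end{equation}
Finally, $L/(4p)\ge w/(8p^2)\ge w^{\gamma/(2+\gamma)}/8$.

\noindent\underline{\textbf{Part 3:}} The lower bound is (\ref{eq:convlin}). The estimates $(n/r)^r\le\binom nr\le(en/r)^r$ give $M_q\le\big(e(1+\frac w{p-1})\big)^r$. Since $L\ge2$, we have $1+\frac w{p-1}\le2L+3\le3.5L$, and $3.5e<10$.

\noindent\underline{\textbf{Corollary \ref{cor:any}:}} Take $w=K-p$ and $r=\lfloor p/(2R)\rfloor$. For $p=\lfloor\sqrt K/3\rfloor$ we have $L\ge8p$, so (\ref{eq:half}) gives $M\ge2^{r-2}$. For a linear scheme and $p=\lfloor K/3\rfloor$ we have $L\ge2$, so (\ref{eq:convlin}) gives $M\ge2^{r-1}$. Both conclusions also hold when $r=0$, because $M\ge1$. (The proof of Theorem \ref{th:conv} is valid for $p=1$ as well.) The corollary follows from $r\ge p/(2R)-1$. \qed

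\section{Proof of Theorem \ref{th:cach}}\label{app:cach}
Store $q$ independent copies of the keys of Appendix \ref{app:ach}. Each $q$-set $A$ then has $q$ key symbols, and we assign one of them to each member of $A$. For $i\in P$, let $\kappa_i$ be the vector of symbols assigned to $i$ by the sets $A\subseteq P$ that contain $i$. Its length is $n_1=\binom{p-1}{q-1}$, and every other member of $P$ knows $n_2=\binom{p-2}{q-2}$ of its coordinates. The vectors $\kappa_i$ are uniform, mutually independent, and independent of $Z_Q$.

User $i$ publishes the syndrome of $\kappa_i$ with respect to an $[n_1,n_2]$ Reed--Solomon code. The syndrome and any $n_2$ coordinates are in bijection with $\kappa_i$. Hence every member of $P$ recovers $\kappa_i$, and the first $n_2$ coordinates of $\kappa_i$ are uniform and independent of the syndrome. The conference key consists of these coordinates for all $i\in P$, and it has $pn_2$ symbols. The rate is $(n_1-n_2)/n_2=(p-q)/(q-1)$, and the memory is $q\binom{p+w-1}{q-1}/(pn_2)$. \qed

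\section{Proof of Theorem \ref{th:cconv}}\label{app:cconv}
Fix a scheme with parameter $\epsilon$. Write $\Pi=\Pi_P=(m_1,m_2,\ldots)$ and $S=S_P$. We use a standard property of public discussion, as in \cite{CN}. The event that the first $k$ messages take given values is an intersection of events, one for each member $i$ of $P$, that depend only on $(Z_i,T_i)$. Consequently, given these messages and $Z_i$, the variable $T_i$ is independent of all the other keys and all the other private randomness. This has two consequences.

\noindent\textbf{\underline{Private randomness is not needed for decoding:}} For distinct $u,v\in P$, we have $I(T_u;Z_v,T_v|\Pi,Z_u)=0$. By (\ref{eq:cdec}),
\begin{align*}
H(S|\Pi,Z_u)&\le\epsilon F+I(S;T_u|\Pi,Z_u)\\
&\le\epsilon F+I(Z_v,T_v;T_u|\Pi,Z_u)+H(S|\Pi,Z_v,T_v)\le2\epsilon F.
\end{align*}
Together with (\ref{eq:csec}), this gives, for every coalition $Q$ of at most $w$ users outside $P$,
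\begin{equation}\label{eq:csignal}
I(\Pi,S;Z_u|Z_Q)\ge I(\Pi;Z_u|Z_Q)+(1-3\epsilon)F.
\end{equation}

\noindent\textbf{\underline{Each message comes from its speaker:}} If user $i$ sends $m_k$, then $m_k$ is independent of $Z$ given $(m_{<k},Z_i)$. Thus, for $Q\subseteq Q'$,
\begin{equation*}
I(m_k;Z_i|m_{<k},Z_Q)=H(m_k|m_{<k},Z_Q)-H(m_k|m_{<k},Z)\ge I(m_k;Z|m_{<k},Z_{Q'}).
\end{equation*}
Now use the notation of Appendix \ref{app:conv}. Expand each $I(\Pi;Z_{u_a}|Z_{D_a})$ by the chain rule and keep only the messages sent by $u_a$. Since $D_a\subseteq Q_p$ and every message has a speaker,
\begin{equation}\label{eq:speak}
\sum_{a=1}^pI(\Pi;Z_{u_a}|Z_{D_a})\ge I(\Pi;Z|Z_{Q_p}).
\end{equation}

\noindent\textbf{\underline{Choice of the initial coalition:}} Draw a uniformly random $p$-set $P$, and uniformly random disjoint sets $\Gamma_1,\ldots,\Gamma_h$ outside $P$, each of size $pL$. By the chain rule,
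\begin{equation*}
\sum_{i=1}^hI(\Pi;Z_{\Gamma_i}|Z_{\Gamma_1},\ldots,Z_{\Gamma_{i-1}})\le RF.
\end{equation*}
Choose an index $i$ whose term is at most $RF/h$, and set $w_0=(i-1)pL$. Then $|Q_p|=ipL\le w$. The triple $(P,Q_0,Q_p\setminus Q_0)$ has the same distribution as $(P,\Gamma_1\cup\cdots\cup\Gamma_{i-1},\Gamma_i)$. With $\Lambda\triangleq I(\Pi;Z|Z_{Q_0})\le RF$, we therefore have
\begin{equation}\label{eq:slab}
I(\Pi;Z|Z_{Q_p})=\Lambda-I(\Pi;Z_{Q_p}|Z_{Q_0})\ge\Lambda-RF/h.
\end{equation}

\noindent\textbf{\underline{Conclusion:}} Apply (\ref{eq:lem}) with $Y_P=(\Pi_P,S_P)$ and $H_0=MF$, and with $\eta F$ in place of $\eta$. Here $B\le\Lambda+F\le(R+1)F$. By (\ref{eq:csignal}), (\ref{eq:speak}) and (\ref{eq:slab}),
\begin{equation*}
\Lambda-\frac{RF}h+p(1-3\epsilon)F\le r(\Lambda+F)+pr\eta F+pMF\left(\frac{R+1}{\eta L}\right)^r .
\end{equation*}
We use $(r-1)\Lambda\le(r-1)RF$ and $p-r-(r-1)R=\delta p$, divide by $pF$, and let $\epsilon\to0$. This gives
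\begin{equation*}
\delta\le\frac R{hp}+r\eta+M\left(\frac{R+1}{\eta L}\right)^r .
\end{equation*}
The first term on the right is at most $\delta/3$ by the choice of $h$. Taking $\eta=\delta/(3r)$ proves the theorem. \qed

\end{document}
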